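\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{url}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gras}{\mathrm{Gras}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\setof}[2]{\{ #1 \mid #2\}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Grassmannian semitorsors and block relations]{Grassmannian
semitorsors, tetrahedra and block relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bertram and Kinyon proved that the Grassmannian of any module carries a
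quintary product $\Gamma(x,a,y,b,z)$ which extends their projector
formulas, is invariant under the Klein $4$-group, and is para-associative
for every fixed pair $(a,b)$. We give a short proof of this theorem.
If congruences are cut into \emph{blocks} along the cosets of $a$ and $b$,
then $\Gamma$ becomes, block by block, the ordinary composite $zy\inv x$ of
binary relations. Para-associativity is thus inherited from composition,
and the Klein group appears as a group of symmetries of a tetrahedron.
\end{abstract}

\maketitle

\section*{Introduction}

Why is the product of a Grassmannian geometry associative? For two
complementary parameters $a,b$ there is an answer that needs no
calculation: submodules of $a \oplus b$ are relations between $a$ and $b$,
the product is their composition, and composition is associative. For
general $a,b$ this identification is not available, and other arguments
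have been used. We show that the simple answer remains the right one,
provided a submodule is represented by a whole family of relations, one
for each pair of cosets.

\subsection{The product map}

Let $\cX$ be the set of submodules of a module $W$. In \cite[\S 2.3]{BeKi10},
Bertram and Kinyon define $\Gamma(x,a,y,b,z)$, for $x,a,y,b,z \in \cX$, as
the set of all $\omega \in W$ for which the system
\begin{equation}\label{eqn:def}
\omega = \zeta + \alpha = \alpha + \eta + \beta = \xi + \beta
\end{equation}
has a solution
$(\xi,\alpha,\eta,\beta,\zeta) \in x \times a \times y \times b \times z$.
This set is the image of a module of solutions under a linear map, so it
belongs to $\cX$. Their main theorem \cite[Theorem 2.3]{BeKi10} makes three
assertions. The map $\Gamma$ is invariant under the Klein $4$-group acting
on $(x,a,b,z)$. For fixed $(a,b)$, the product $(xyz) := \Gamma(x,a,y,b,z)$
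makes $\cX$ a \emph{semitorsor}, that is, it obeys the
\emph{para-associative law}
\begin{equation}\label{eqn:PA}
(xy(zuv)) = (x(uzy)v) = ((xyz)uv).
\end{equation}
Finally, under transversality assumptions, $\Gamma$ is given by explicit
operators built from projectors. We prove all three assertions, for
arbitrary modules, in Chapter 1 (Theorem \ref{thm:main}).

\subsection{Tetrahedra and blocks}

The six vectors in \eqref{eqn:def} are the edges of a tetrahedron in $W$,
and the three expressions for $\omega$ are three paths between two of its
vertices. Our proof works with the vertices in place of the edges
(Lemma \ref{lem:tetra}). The edges $\alpha$ and $\beta$ then only say that
two vertices lie in one coset $A$ of $a$ and the other two in one coset $B$
of $b$. The edges $\xi,\eta,\zeta$ form a zigzag between $A$ and $B$, and
a zigzag is a composite of relations. Writing $x_{AB}$ for congruence
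modulo $x$, restricted to $A \times B$, we obtain
\[
\Gamma(x,a,y,b,z)_{AB} = z_{AB} \circ (y_{AB})\inv \circ x_{AB}
\]
(Proposition \ref{prp:block}), and \eqref{eqn:PA} follows at once.
Chapter 2 draws some further conclusions from this formula; they are not
needed for the main theorem.

\subsection{Earlier work}

The proof in \cite{BeKi10} first rewrites \eqref{eqn:def} in several
equivalent forms, and uses four of them. For \eqref{eqn:PA}, two nested
products are expanded, each into five conditions on four auxiliary vectors,
and the two systems are matched by a substitution. Bertram carried this
computation over to subsets of a group \cite[Theorem 3.1]{Be12}. The
closest work to ours is his later paper \cite{Be14}. There
\eqref{eqn:PA} comes from a general theorem saying that the power set of a
semi-pregroupoid is a semitorsor, applied to the partially defined product
$\xi - \eta + \zeta$ on $W$. That framework accounts for para-associativity,
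but not for the symmetry that exchanges $x$ with $a$. All three papers
identify $\Gamma$ with composition of relations when $a$ and $b$ are
transversal, and they treat the general case as an extension of that one.

What we add is the block formula, by which the general case \emph{is}
composition of relations. No nested product has to be expanded, no theory
of partial products is needed, and a single description of $\Gamma$ gives
both the symmetries and para-associativity.

The tools are classical. The semitorsor of binary relations is due to
Wagner (see \cite{HL17}). Replacing a subset of a group by a binary
relation on the group is the Cayley representation used in the theory of
relation algebras \cite{JT52}. Operations on equivalence relations defined
by edge-labelled graphs are Werner's \emph{graphical compositions}
\cite{We76}, and such graphs are the basis of Haiman's proof theory for
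linear lattices \cite{Ha85}; the graph that occurs here is the Wheatstone
bridge. No result of these works is assumed below.

\begin{notation}
We fix an associative unital ring $\bB$ and a right $\bB$-module $W$, and
$\cX = \Gras(W)$ is the set of its submodules. For $x \in \cX$ and
$s,t \in W$, we write $s \sim_x t$ if $t - s \in x$; this is an equivalence
relation. As in \cite{BeKi10}, $x \top a$ stands for $W = x \oplus a$, and
then $P^a_x$ is the projector with image $x$ and kernel $a$. The set of
complements of $a$ is $C_a$, and $C_{ab} := C_a \cap C_b$.
\end{notation}

\section{Grassmannian semitorsors}

\subsection{Relations and blocks}

For sets $A$ and $B$, let $\Rel(A,B)$ be the set of subsets of
$A \times B$. Relations are composed from right to left, like maps.
Composition is associative, and reversal satisfies
$(gf)\inv = f\inv g\inv$ and $(f\inv)\inv = f$. For
$f,g,h \in \Rel(A,B)$, the relation $h g\inv f \in \Rel(A,B)$ consists of
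the pairs $(s,t)$ such that
\begin{equation}\label{eqn:zigzag}
\exists\, q \in A,\ \exists\, p \in B : \quad
(s,p) \in f, \quad (q,p) \in g, \quad (q,t) \in h .
\end{equation}

Let $a,b \in \cX$. The \emph{blocks} of $x \in \cX$ with respect to $(a,b)$
are the relations
\[
x_{AB} := \setof{(s,t) \in A \times B}{s \sim_x t},
\]
where $A$ runs through the cosets of $a$ and $B$ through the cosets of $b$.
A submodule is determined by its blocks: $\omega \in x$ if and only if
$(0,\omega) \in x_{AB}$ for $A = a$, $B = \omega + b$.

\subsection{The product map in terms of vertices}

\begin{lemma}\label{lem:tetra}
Let $x,a,y,b,z \in \cX$ and $s,t \in W$. Then
$t - s \in \Gamma(x,a,y,b,z)$ if and only if there are $p,q \in W$ with
\begin{equation}\label{eqn:tetra}
s \sim_x p \sim_y q \sim_z t, \qquad s \sim_a q, \qquad p \sim_b t .
\end{equation}
\end{lemma}

\begin{center}
\begin{tikzpicture}[scale=1.3]
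\node (s) at (0,2) {$s$};
\node (p) at (2,2) {$p$};
\node (q) at (0,0) {$q$};
\node (t) at (2,0) {$t$};
\draw[very thick] (s) -- node[above] {$x$} (p);
\draw[very thick] (p) -- node[pos=0.72, above left=-2pt] {$y$} (q);
\draw[very thick] (q) -- node[below] {$z$} (t);
\draw (s) -- node[left] {$a$} (q);
\draw (p) -- node[right] {$b$} (t);
\draw[dashed] (s) -- node[pos=0.72, above right=-2pt] {$\Gamma$} (t);
\end{tikzpicture}
\end{center}

\begin{proof}
Put $\omega = t - s$. Given $p$ and $q$, the edges
\[
\xi = p - s, \quad \alpha = q - s, \quad \eta = p - q, \quad
\beta = t - p, \quad \zeta = t - q
\]
lie in $x,a,y,b,z$, respectively, and solve \eqref{eqn:def}. Conversely,
given a solution of \eqref{eqn:def}, put $p = s + \xi$ and
$q = s + \alpha$. Then $p - q = \eta$, $t - p = \beta$ and $t - q = \zeta$,
so \eqref{eqn:tetra} holds.
\end{proof}

\begin{proposition}[Block formula]\label{prp:block}
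For all $x,a,y,b,z \in \cX$ and all cosets $A$ of $a$ and $B$ of $b$,
\[
\Gamma(x,a,y,b,z)_{AB} = z_{AB} \, (y_{AB})\inv \, x_{AB} .
\]
\end{proposition}

\begin{proof}
For $(s,t) \in A \times B$, the last two conditions in \eqref{eqn:tetra}
mean $q \in A$ and $p \in B$. Thus \eqref{eqn:tetra} is the condition
\eqref{eqn:zigzag} for $(f,g,h) = (x_{AB},y_{AB},z_{AB})$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Bertram--Kinyon]\label{thm:main}
The map $\Gamma : \cX^5 \to \cX$ satisfies the following.
\begin{enumerate}[label=\emph{(}\arabic*\emph{)},leftmargin=*]
\item \emph{Symmetry:} for all $x,a,y,b,z \in \cX$,
\[
\Gamma(x,a,y,b,z) = \Gamma(z,b,y,a,x) = \Gamma(a,x,y,z,b).
\]
\item \emph{Para-associativity:} for all $a,b \in \cX$, the product
$(xyz) := \Gamma(x,a,y,b,z)$ satisfies \eqref{eqn:PA} on all of $\cX$. The
resulting semitorsors $\cX_{ab}$ and $\cX_{ba}$ are opposite to each other,
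and $\cX_{aa}$ is commutative.
\item \emph{Projector formulas:}
\[
\Gamma(x,a,y,b,z) =
\begin{cases}
(P^a_x - P^z_b)(y) & \text{if } x \top a \text{ and } z \top b, \\
(1 - P^x_a P^b_y)(z) & \text{if } x \top a \text{ and } y \top b, \\
(1 - P^z_b P^a_y)(x) & \text{if } y \top a \text{ and } z \top b.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{lem:tetra}. The half-turn $s \leftrightarrow t$,
$p \leftrightarrow q$ of the figure exchanges $x$ with $z$ and $a$ with
$b$. The reflection $p \leftrightarrow q$ exchanges $x$ with $a$ and $z$
with $b$. Both preserve the two diagonals, which carry $y$ and $\Gamma$.

(2) Fix cosets $A,B$ and denote the $(A,B)$-block of a submodule by the
corresponding capital letter. By Proposition \ref{prp:block}, the blocks of
the three terms in \eqref{eqn:PA} are
\[
(V U\inv Z)\, Y\inv X, \qquad
V\, (Y Z\inv U)\inv X, \qquad
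V U\inv (Z Y\inv X).
\]
Each equals $V U\inv Z Y\inv X$. Since blocks determine submodules,
\eqref{eqn:PA} holds. The remaining claims restate the first equality
in (1).

(3) The system \eqref{eqn:def} amounts to the two equations
\[
\xi = \alpha + \eta, \qquad \zeta = \eta + \beta,
\]
with $\omega$ defined as $\xi + \beta = \zeta + \alpha$. Let $x \top a$.
Then for every $\eta$ the first equation has exactly one solution in
$x \times a$, namely $\xi = P^a_x \eta$, $\alpha = -P^x_a \eta$.
If $z \top b$, the second equation is likewise uniquely solvable for every
$\eta \in y$, with $\beta = -P^z_b \eta$, and so
$\omega = \xi + \beta = (P^a_x - P^z_b)\eta$.
If $y \top b$, it is uniquely solvable for every $\zeta \in z$, with
$\eta = P^b_y \zeta$, and so
$\omega = \zeta + \alpha = (1 - P^x_a P^b_y)\zeta$.
This proves the first two formulas. The third is the second one applied to
$\Gamma(z,b,y,a,x)$.
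\end{proof}

\begin{remark}
The operators in (3) are the operators $M_{xabz}$, $L_{xayb}$ and
$R_{aybz}$ by which the partial product map is defined in
\cite[\S 1.2]{BeKi10}. They are taken there modulo invertible scalars,
which does not affect the image of a submodule. Hence (3) says that
$\Gamma$ extends the partial product on each of the three parts of its
domain, and Theorem \ref{thm:main} is the whole of
\cite[Theorem 2.3]{BeKi10}. The proof of (3) is essentially the elimination
carried out there, arranged so that the cases share their first step.
\end{remark}

\begin{example}
For $a = b = 0$, the cosets are points, composition of blocks is logical
conjunction, and $(xyz) = x \cap y \cap z$. For $a = b = W$, there is a
single block, the whole congruence, and $(xyz) = x + y + z$. For
$W = a \oplus b$, the block with $A = a$ and $B = b$ is $x$ itself, viewed
as a linear relation, up to a change of sign in $a$. In this case the block
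formula reduces to \cite[Lemma 2.1]{BeKi10}.
\end{example}

\section{Consequences of the block formula}

\subsection{Grassmannian torsors}

In \cite{BeKi10}, the following facts (Theorem 1.2(i) and the first
assertion of Theorem 1.5) are obtained from identities between projectors.
In terms of blocks, they say that maps and bijections can be composed.

\begin{corollary}
Let $a,b \in \cX$. In the semitorsor $\cX_{ab}$,
\[
(C_b\, C_a\, C_b) \subset C_b, \qquad (C_a\, C_b\, C_a) \subset C_a,
\]
and $(xxz) = z = (zxx)$ for all $x \in C_{ab}$, $z \in \cX$. In particular,
$C_{ab}$ is stable under the product and is a torsor.
\end{corollary}

\begin{proof}
We have $x \top b$ exactly when every coset of $x$ meets every coset of $b$
in a single point, that is, when every block $x_{AB}$ is the graph of a map
$A \to B$. Likewise, $y \top a$ exactly when every $(y_{AB})\inv$ is the
graph of a map $B \to A$. So if $x,z \in C_b$ and $y \in C_a$, each block
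$Z Y\inv X$ of $(xyz)$ is a composite of three maps, whence
$(xyz) \in C_b$. The second inclusion follows by symmetry. For
$x \in C_{ab}$, each block $X$ is a bijection, and
$Z X\inv X = Z = X X\inv Z$.
\end{proof}

\subsection{Sets and groups}

Once Lemma \ref{lem:tetra} is established, the proof of para-associativity
makes no use of the module structure. Let $a,b$ be equivalence relations on
a set $\Omega$. For arbitrary $x,y,z \in \Rel(\Omega,\Omega)$, let
$[xyz]_{ab}$ be the set of pairs $(s,t)$ for which there are
$p,q \in \Omega$ with
\[
(s,p) \in x, \quad (q,p) \in y, \quad (q,t) \in z, \quad
(s,q) \in a, \quad (p,t) \in b .
\]

\begin{theorem}\label{thm:sets}
For any two equivalence relations $a,b$ on $\Omega$, commuting or not, the
product $[xyz]_{ab}$ makes $\Rel(\Omega,\Omega)$ a semitorsor. It is
isomorphic to the direct product of the semitorsors $\Rel(A,B)$, with
product $(f,g,h) \mapsto h g\inv f$, over all $A \in \Omega/a$ and
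$B \in \Omega/b$.
\end{theorem}

\begin{proof}
The rectangles $A \times B$ partition $\Omega \times \Omega$, so
$x \mapsto (x \cap (A \times B))_{A,B}$ is a bijection onto the direct
product. It preserves the ternary products by the proof of
Proposition \ref{prp:block}, and each factor is a semitorsor by the proof
of Theorem \ref{thm:main}(2).
\end{proof}

This also gives Bertram's extension of the semitorsor law to
non-commutative groups, which is the assertion about $\Gamma$ in
\cite[Theorem 3.1]{Be12}.

\begin{corollary}
Let $a,b$ be subgroups of a group $G$. The power set of $G$ is a semitorsor
under
\[
(xyz) := \setof{\omega \in G}{\exists \alpha \in a,\ \exists \beta \in b :
\ \omega\beta \in x,\ \alpha\omega\beta \in y,\ \alpha\omega \in z}.
\]
\end{corollary}

\begin{proof}
The map $x \mapsto \hat x := \setof{(s,t) \in G \times G}{s\inv t \in x}$ is
injective, and $\hat a$, $\hat b$ are equivalence relations. With
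$\omega = s\inv t$, $q = s\alpha\inv$ and $p = t\beta$, we have
$s\inv p = \omega\beta$, $q\inv p = \alpha\omega\beta$ and
$q\inv t = \alpha\omega$. Hence
$\widehat{(xyz)} = [\hat x \hat y \hat z]_{\hat a \hat b}$, and
Theorem \ref{thm:sets} applies.
\end{proof}

\section{Further topics}

\subsubsection*{(1) The full symmetry group}
Theorem \ref{thm:main}(1) uses only the four permutations of the vertices
that preserve the edge $st$. The other permutations exchange $\omega$ with
one of the five remaining variables of \eqref{eqn:def}, and may move the
others as well, up to signs. A symmetry group $S_4$ of this system was
found in \cite{Be12}. The pairs $\{\xi,\zeta\}$, $\{\alpha,\beta\}$,
$\{\eta,\omega\}$ that it permutes are the three pairs of opposite edges of
our tetrahedron.

\subsubsection*{(2) Laws of Grassmannian semitorsors}
By Proposition \ref{prp:block}, $\cX_{ab}$ embeds in a direct product of
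semitorsors of binary relations. It therefore obeys every identity, and
every implication between identities, that holds in all of these. It also
obeys $(xxx) = x$ (\cite[Theorem 2.4]{BeKi10}), which fails for general
relations. Which further laws are needed to characterize the semitorsors
that embed in some $\cX_{ab}$?

\end{document}
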